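# Finite and étale multiple polylogarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakugawa and Seki expressed the leading term of the mod $p$ étale polylogarithm by a finite polylogarithm, at unramified points of good reduction. We give an exact formula for all mod $p$ étale *multiple* polylogarithms of weight at most $p-2$. It holds at every point, over every finite extension of $\mathbb Q_p$, and on the whole local Galois group. The formula is a non-abelian Artin–Schreier equation whose coefficients are built from finite multiple polylogarithms. We also determine the image of wild inertia at unramified points of good reduction and for Ihara's associator.

## 1. Introduction and results

Throughout, $p\ge5$ is a prime, $\mathcal O$ is the ring of integers of $\overline{\mathbb Q}_p$, $v(p)=1$, and $\bar{\mathcal O}=\mathcal O/p\mathcal O$. Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$ and put $\zeta=\exp(2\pi\sqrt{-1}/p)$. From now on $\pi$ denotes the element of $\mathbb Q_p(\zeta)$ with
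$$\pi^{p-1}=-p,\qquad \pi\equiv1-\zeta \pmod{(1-\zeta)^2}.$$
For an index $\mathbf k=(k_1,\dots,k_r)$ of positive integers, $r\geq 1$, the finite multiple polylogarithm is
$$£_{\mathbf k}(t)=\sum_{p>j_1>\dots>j_r>0}\frac{t^{j_1}}{j_1^{k_1}\cdots j_r^{k_r}}.$$

### 1.1. Previous results

Let $K/\mathbb Q_p$ be unramified, let $z\in K$ be an algebraic number with $z$ and $1-z$ units, and let $1<m<p-1$. Over $K(\zeta,z^{1/p})$, the mod $p$ étale polylogarithm of weight $m$ is the Kummer character of an explicit unit $u_m$, by Nakamura–Wojtkowiak [NW]. The main theorem of Sakugawa–Seki [SS] is
$$\log u_m\equiv\frac{(1-\zeta)^{p-m}}{z-1}\,£_m(z^{1/p})\pmod{(1-\zeta)^{p-m+1}}.\tag{1.1}$$

The other explicit results I know of are also in depth one. Gros–Kurihara [G] and Nakamura–Sakugawa–Wojtkowiak [NSW] relate Galois polylogarithms over unramified fields to Coleman's polylogarithms. Besser [B] relates Coleman's polylogarithms to finite ones.

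In higher depth there are Olsson's crystalline comparison theorem with $\mathbb Q_p$-coefficients [O] and integrality results for the unipotent fundamental group [H, C]. There is also the formula of Akagi–Hirose–Yasuda and Jarossay for multiple harmonic sums in terms of $p$-adic multiple zeta values (see [J]). To my knowledge, no formula expressing étale multiple polylogarithms by finite ones was known.

### 1.2. A series built from finite multiple polylogarithms

Fix $1\le n\le p-2$. For a $\mathbb Z_{(p)}$-algebra $R$, let $\mathsf A(R)$ be $R\langle e_0,e_1\rangle$ modulo words of length $>n$. Let $\mathsf L(R)$ be its module of Lie elements, and $\mathsf G(R)=\exp\mathsf L(R)$ the group of *group-like* elements. We write $Z[w]$ for the coefficient of a word $w$ in $Z$. The *degree* or *weight* $|w|$ is the length of $w$, and its *depth* is the number of letters $e_1$.

Write $\mathrm{ad}_i=\mathrm{ad}(e_i)$ and $w_{\mathbf k}=e_0^{k_1-1}e_1\cdots e_0^{k_r-1}e_1$. Put
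$$\theta(t)=\frac{e_0}{t}+\frac{e_1}{t-1},\qquad
\mathcal M(t)=\sum_{\mathbf k}(-1)^r£_{\mathbf k}(t)\,\mathrm{ad}_0^{k_1-1}\mathrm{ad}_1\cdots\mathrm{ad}_0^{k_r-1}\mathrm{ad}_1(e_0),$$
and let $R_0=\mathbb F_p[1/(t-1)]$ and $R_1=\mathbb F_p[1/t]$.

**Theorem 1.** *There is a unique pair $\Phi\in\mathsf G(\mathbb F_p(t))$, $\Psi\in\mathsf G(\mathbb F_p)$, with linear terms $\frac{£_1(t)}{t^p-1}e_1$ and $0$ respectively, such that in degrees $\le n+1$*
$$\Phi\,\big((1-t^p)e_0-t^p\,\Psi^{-1}e_1\Psi\big)\,\Phi^{-1}=(1-t^p)e_0-t^pe_1+\mathcal M(t).\tag{1.2}$$
*Let $\tau$ be the algebra automorphism $e_0\mapsto e_0$, $e_1\mapsto\tilde e:=\Psi^{-1}e_1\Psi$. Put $\tilde\theta=\tau\theta$ and*
$$\Phi_0=\Phi,\qquad \Phi_1=\Phi\exp\big(-£_1(t)\,\tilde\theta(t^p)\big).$$
*Then $\Phi_i\in\mathsf G(R_i)$, $\Phi_0(0)=1$ and $\Phi_1(1)=\Psi$. For $|w_{\mathbf k}|\le n$,*
$$\Phi[w_{\mathbf k}]\equiv(-1)^r£_{\mathbf k}(t)\pmod{t^p},\qquad \tilde e\,[e_1w_{\mathbf k}]=(-1)^r£_{\mathbf k}(1).\tag{1.3}$$

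Equation (1.2) is linear in each successive degree. So $\Phi$ and $\Psi$ are computed from the $£_{\mathbf k}$ by linear algebra. For example, the coefficient of $e_0w_{\mathbf k}$ gives a recursion on depth:
$$(t^p-1)\,\Phi[w_{\mathbf k}]=(\mathcal M\Phi+t^p\Phi\tilde e)[e_0w_{\mathbf k}].$$
Its first cases are
$$\Phi[w_{(m)}]=\frac{£_m}{t^p-1},\qquad
\Phi[w_{(m,1)}]=\frac{\sum_{k+l=m+1}£_{k,l}-t^p\Psi[e_0^me_1]}{t^p-1}+\frac{£_m£_1+t^p£_{m+1}}{(t^p-1)^2}.\tag{1.4}$$

### 1.3. The main theorem

**Paths.** Let $X=\mathbb P^1\setminus\{0,1,\infty\}$. Étale paths on $X_{\overline{\mathbb Q}_p}$ are isomorphisms of fibre functors, composed from right to left. Let $l_0,l_1$ be the standard positive loops at $\vec{01}$, and $\delta$ the straight path from $\vec{01}$ to $\vec{10}$. Define
$$\iota:\pi_1(X_{\overline{\mathbb Q}_p},\vec{01})\to\mathsf G(\mathbb F_p),\qquad l_i\mapsto\exp e_i.$$
This homomorphism is onto, since the leading terms of iterated commutators span $\mathsf L$.

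Let $K/\mathbb Q_p$ be finite and $z\in X(K)\cup\{\vec{10}\}$. Let $P_z$ be the set of paths from $\vec{01}$ to $z$ modulo $\ker\iota$. For such a path $\gamma$, put
$$f_\gamma(\sigma)=\iota(\gamma^{-1}\circ{}^\sigma\gamma),\qquad\sigma\in G_K.$$
The coefficients of $f_\gamma$ are the *mod $p$ étale multiple polylogarithms*. The function studied in [SS] is $\mathrm{li}_m=(\log f_\gamma)[e_0^{m-1}e_1]$, with Tate twists trivialized by $\zeta$.

**Equations.** For $0\le d\le n$ let $\mathfrak a_d=\{T\in\mathcal O:v(T)\ge d/p\}/p\mathcal O$. Let $\mathsf A^\sharp\subset\mathsf A(\bar{\mathcal O})$ be the subring of those $Z$ with $Z[w]\in\mathfrak a_{|w|}$ for all $w$. Define
$$\varphi:\mathsf A^\sharp\to\mathsf A(\bar{\mathcal O}),\qquad\varphi Z=\sum_w\frac{Z[w]^p}{(-p)^{|w|}}\,w.$$
This is a well-defined ring homomorphism (§3). For $a\in\mathsf G(\bar{\mathcal O})$ put
$$S(a)=\{Z\in\mathsf A^\sharp: Z=a\cdot\tau(\varphi Z)\}.$$
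In the variables $Z[w]/\pi^{|w|}$ this is a triangular system of Artin–Schreier equations.

**Roots.** Cover $\mathbb P^1$ by $U_0=\{|t-1|\ge1\}$ and $U_1=\{|t|=1\}$, and put $\phi_i(t)=i+(t-i)^p$. A *root* of $z\in X(\overline{\mathbb Q}_p)$ is a pair $(i,x)$ with $z\in U_i$ and $\phi_i(x)=z$. Then $x\in U_i$, so $\Phi_i(x)\in\mathsf G(\bar{\mathcal O})$ is defined. If $|1-z|\ge1$, one may take the root $(0,z^{1/p})$.

Finally, let $g(x',x)$ be the Taylor polynomial of degree $<p$ in $x'-x$ of the solution of $\partial_{x'}G=\theta(x')G$ with $G=1$ at $x'=x$. In particular $g(x,x)=1$.

**Theorem 2.** *Let $K/\mathbb Q_p$ be any finite extension, let $z\in K\setminus\{0,1\}$, and let $(i,x)$ be a root of $z$. There are canonical bijections, both written $\gamma\mapsto Z_\gamma$,*
$$P_z\xrightarrow{\ \sim\ }S(\Phi_i(x))\cap\mathsf G(\bar{\mathcal O}),\qquad P_{\vec{10}}\xrightarrow{\ \sim\ }S(\Psi)\cap\mathsf G(\bar{\mathcal O}),$$
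*with the following property. Put $W=Z_\delta$. The algebra homomorphism*
$$\kappa:\mathsf A(\mathbb F_p)\to\mathsf A(\bar{\mathcal O}),\qquad e_0\mapsto\pi e_0,\quad e_1\mapsto\pi W^{-1}e_1W$$
*is injective, and for every $\gamma\in P_z$ and $\sigma\in G_K$,*
$$\kappa(f_\gamma(\sigma))=Z_\gamma^{-1}\,g(x,\sigma x)\,\sigma(Z_\gamma).\tag{1.5}$$
*For Ihara's associator $f_\delta$ one has $\kappa(f_\delta(\sigma))=W^{-1}\sigma(W)$ for all $\sigma\in G_{\mathbb Q_p}$.*

Compared with (1.1), Theorem 2 covers every depth and has no error term. It has no hypothesis on ramification or reduction, and it does not restrict $\sigma$ to a subgroup.

### 1.4. Consequences

The Kummer character $\chi$ of $u$ is defined by $\sigma(u^{1/p})=\zeta^{\chi(\sigma)}u^{1/p}$.

**Corollary 3.** *Keep the notation of Theorem 2.*

**(a)** *Let $1\le d\le n$. Let $M/K(\zeta,x)$ be a finite extension such that $f_\gamma\equiv1$ in degrees $<d$ on $G_M$. For every word $w$ of length $d$, the element*
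$$\big(\Phi_i(x)\,\tau(\varphi Z_\gamma)-\varphi Z_\gamma\big)[w]$$
*involves only coefficients of $Z_\gamma$ of weight $<d$, and it has a lift $b_w\in\mathcal O_M$. On $G_M$, the function $f_\gamma[w]$ is the Kummer character of $\exp(\pi^{p-d}b_w)$.*

**(b)** *Suppose $|1-z|\ge1$ and $1\le m\le n$. Let $z^{1/p}$ be the $p$-th root determined by $\gamma$. On $G_{K(\zeta,z^{1/p})}$, the function $\mathrm{li}_m$ is the Kummer character of*
$$\exp\Big(\frac{\pi^{p-m}}{z-1}\,£_m(z^{1/p})\Big).$$

Taking the leading term of the logarithm in (b) recovers the theorem of [SS].

For the next result, let $K/\mathbb Q_p$ be unramified with residue field $k$. If $z$ and $1-z$ are units, choose $x\in\mathcal O_K$ with $x^p\equiv z\pmod p$ and put
$$a=\Phi(x)\exp\Big(\frac{x^p-z}{p}\,\tilde\theta(z)\Big)\in\mathsf G(k).$$
If $z=\vec{10}$, put $a=\Psi$. Let $U$ be the unipotent operator $y\mapsto a\,\tau(y)$ on $\mathsf A(k)$.

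**Theorem 4.** *In both cases, let $\mathfrak h$ be the smallest graded Lie subalgebra of $\mathrm{End}\,\mathsf A(\mathbb F_p)$ with $\log U\in\mathfrak h\otimes k$. The image of wild inertia in the permutation group of $P_z$ is isomorphic to $\exp\mathfrak h$. In particular, it has order $p^{\dim\mathfrak h}$.*

### 1.5. Scope and credit

The bound $p-2$ on the weight is the same as in [SS], and I claim nothing beyond it. I do not specify which of the finitely many group-like elements of $S(\Psi)$ is $W$. That depends on the chosen isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$.

Sections 3–5 are a direct construction modelled on the functors of Fontaine–Laffaille [FL] and Faltings [F], and on Abrashkin's nilpotent Artin–Schreier theory [A]. The gluing function in §2 is the exponential twisting [LSZ] that describes the Ogus–Vologodsky inverse Cartier transform [OV]. Equation (2.1) is modelled on Deligne's Frobenius structure for the KZ equation (see [Fu]). The second formula in (1.3) is the counterpart of the Akagi–Hirose–Yasuda–Jarossay formula.

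No result of these papers is used in the proofs. Apart from standard facts, the only external input is the following.

**Riemann existence theorem** (Lütkebohmert [L]). *For an algebraic variety over a finite extension of $\mathbb Q_p$, analytification is an equivalence from its finite étale covers to the finite étale covers of the associated rigid space.*

## 2. Proof of Theorem 1

In this section we keep all degrees $\le n+1$. Since $n+1<p$, the exponential, the logarithm and the Campbell–Hausdorff formula are available.

**Construction.** We have $(\phi_1-\phi_0)/p\equiv£_1\pmod p$. Hence $£_1'=(t-1)^{p-1}-t^{p-1}$ in $\mathbb F_p[t]$. Put
$$N=\exp\big(-£_1(t)\theta(t^p)\big).$$
Since $\deg£_1<p$, the coefficients of $N$ lie in
$$\mathbb F_p[1/t,1/(t-1)]=\{h\in R_0:h(0)=0\}\oplus R_1.$$
Splitting degree by degree, we obtain a factorization $N=B_0^{-1}B_1$ with $B_i\in\mathsf G(R_i)$ and $B_0(0)=1$. The linear terms of $B_0$ and $B_1$ are $£_1e_1/(t^p-1)$ and $-£_1e_0/t^p$.

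Put $\eta_i=(t-i)^{p-1}\theta(t^p)\,dt$. These forms commute with $N$, and $dN=\eta_0N-N\eta_1$. Therefore
$$\Omega=dB_i\,B_i^{-1}+B_i\eta_iB_i^{-1}$$
is independent of $i$.

The expression with $i=0$ shows that, away from $1$, the form $\Omega$ has at most simple poles at $0$ and $\infty$, with residue $e_0$ at $0$. The expression with $i=1$ shows that it has a simple pole at $1$ with residue $e'=B_1(1)e_1B_1(1)^{-1}$. Thus
$$\Omega=e_0\frac{dt}t+e'\frac{dt}{t-1}.$$

Let $\tau$ be the inverse of the automorphism $e_0\mapsto e_0$, $e_1\mapsto e'$. Put $\Phi_i=\tau B_i$ and $\Psi=\Phi_1(1)$. Then $\tau(e_1)=\Psi^{-1}e_1\Psi$ and $\Phi_1=\Phi_0\exp(-£_1\tilde\theta(t^p))$. The series $\Psi$ has no linear term because $£_1(1)=0$. Applying $\tau$ to the definition of $\Omega$ gives
$$(t-i)\Phi_i'=(t-i)\theta\,\Phi_i-\Phi_i\beta_i,\qquad\beta_i:=(t-i)^p\,\tilde\theta(t^p).\tag{2.1}$$
The coefficients of $(t-i)\theta$ lie in $R_i$, and those of $\beta_i$ are $p$-th powers in $R_i$.

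**Proof of (1.2).** Put
$$Q=t^p(1-t^p)\,\Phi_i\,\tilde\theta(t^p)\,\Phi_i^{-1}.$$
This is independent of $i$ and is the left side of (1.2). Since $\Phi_0$ is regular away from $1$ and $\Phi_1$ is regular away from $0$, it is a polynomial $\sum_{j=0}^pQ_jt^j$, with $Q_0=e_0$.

At $t=\infty$, equation (2.1) reads $(e_0+e_1)\Phi_0(\infty)=\Phi_0(\infty)(e_0+\tilde e)$. So $Q_p=-e_0-e_1$.

Equation (2.1) also gives $Q'=[\theta,Q]$. For $0<j<p$ this says
$$(j-\mathrm{ad}_0)Q_j=-\mathrm{ad}_1\sum_{l<j}Q_l,\quad\text{that is,}\quad Q_j=-\sum_{k\ge1}j^{-k}\,\mathrm{ad}_0^{k-1}\mathrm{ad}_1\sum_{l<j}Q_l.$$
Iterating gives $\sum_{0<j<p}Q_jt^j=\mathcal M$, which proves (1.2).

**Proof of (1.3).** Expand $\Phi_0=\sum F_jt^j$ at $0$. The coefficients of $t^j$ for $0<j<p$, and of $t^p$, in (2.1) give
$$(j-\mathrm{ad}_0)F_j=-e_1\sum_{l<j}F_l,\qquad\tilde e=e_1\sum_{l<p}F_l-[e_0,F_p].$$
Modulo words ending in $e_0$, the operator $\mathrm{ad}_0$ is left multiplication by $e_0$. So the first relation gives the first formula in (1.3). The second relation then gives the second formula, because $[e_0,F_p]$ contains no word that both begins and ends with $e_1$.

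**Uniqueness.** Over a field, a nonzero linear element $e$ commutes with no nonzero homogeneous Lie element of degree $d\ge2$. Indeed, its centralizer in degree $d$ is spanned by $e^d$. This element survives in the commutative quotient, while Lie elements of degree $d$ do not.

Suppose two pairs agree in degrees $<d$, where $2\le d\le n$. Their differences in degree $d$ are Lie elements $c(t)$ and $\psi$. The degree $d+1$ part of (1.2) gives
$$[c^*,e_0+\lambda e_1]=[e_1,\psi],\qquad c^*=\frac{1-t^p}{t^p}c,\quad\lambda=\frac{t^p}{t^p-1}.$$
By the preceding remark, at each point of $\mathbb P^1(\overline{\mathbb F}_p)$ the order of the left side is $\mathrm{ord}(c^*)+\mathrm{ord}(e_0+\lambda e_1)$. The second summand is $\le0$ everywhere and is negative at $t=1$. The right side is constant. Hence $c^*$ is regular everywhere and vanishes at $1$. So $c=0$, and then $\psi=0$. ∎

## 3. Artin–Schreier equations modulo $p$

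For $0\le d\le n$ define $\varphi_d:\mathfrak a_d\to\bar{\mathcal O}$ by $\varphi_d(T)=T^p/(-p)^d$. If $\rho^p=-p$, then $\varphi_d(\rho^dy)=y^p$. It follows that $\varphi_d$ is well defined and additive, and that it kills elements of valuation $\ge(d+1)/p$. It is Galois equivariant, and $\varphi_{d+e}(TT')=\varphi_d(T)\varphi_e(T')$.

For a graded $\mathbb F_p$-space $V=\bigoplus_{d=0}^nV_d$, put $V^\sharp=\bigoplus V_d\otimes\mathfrak a_d$ and $\varphi=\bigoplus1\otimes\varphi_d$. Then $\varphi$ is compatible with all graded linear and bilinear maps over $\mathbb F_p$. In particular it is a ring homomorphism on $\mathsf A^\sharp$, and it preserves Lie elements.

**Lemma 3.1.** *The kernel of $1-\varphi_d$ on $\mathfrak a_d$ is $\mathbb F_p\pi^d$, which has order $p$. For $b\in\mathcal O$, the polynomial $F(T)=T-T^p/(-p)^d-b$ has $p$ distinct roots. Reduction maps them bijectively onto the solutions of $T-\varphi_dT=b$ in $\mathfrak a_d$.*

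*Proof.* With $T=\pi^dy$, the kernel condition is $y^p-y\in p\pi^{-d}\mathcal O$. This ideal is proper since $d\le p-2$. So the condition says that $y$ is congruent modulo this ideal to a root of $y^p-y$. This proves the first claim.

By the Newton polygon, every root $T$ of $F$ has $v(T)\ge d/p$. If $v(\epsilon)\ge1$, the difference quotient of $F$ between $T$ and $T+\epsilon$ is
$$1-(-p)^{-d}\sum_{j=1}^p\binom pjT^{p-j}\epsilon^{j-1}.$$
After division by $p^d$, the terms with $j<p$ have valuation $\ge1-d/p>0$, and the last term has valuation $\ge p-1-d>0$. So this expression is a unit, also for $\epsilon=0$. The roots are therefore simple and distinct modulo $p$, and they fill a coset of the kernel. ∎

**Lemma 3.2.** *Let $a\in\mathsf G(\bar{\mathcal O})$.*

1. *$S(a)$ is an $\mathbb F_p$-space of order $|\mathsf A(\mathbb F_p)|$, and a right module over the ring $S(1)$.*
2. *Two distinct elements of $S(a)$ differ, in the lowest degree $d$ where they differ, by a nonzero element of $\pi^d\mathsf A_d(\mathbb F_p)$.*
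3. *Lift $a$ to $\mathcal O$ with constant term $1$, and lift $\tau$ to a linear map $\hat\tau$ such that $\hat\tau-1$ raises degrees. Then the exact solutions of the lifted polynomial system reduce bijectively onto $S(a)$.*

*Proof.* The module structure comes from the fact that $\tau\varphi$ is a ring homomorphism. The equation at a word $w$ of length $d$ is
$$Z[w]-\varphi_dZ[w]=(a\,\tau\varphi Z-\varphi Z)[w].\tag{3.1}$$
Its right side involves only coefficients of degree $<d$. Apply Lemma 3.1 inductively. ∎

For $v(u-1)\ge1/p$ define the truncated logarithm
$$\mathrm{lg}\,u=\sum_{0<j<p}\frac{(-1)^{j-1}}{j}(u-1)^j\in\mathfrak a_1.$$
A product of $p$ elements of $\mathfrak a_1$ is zero, so $\mathrm{lg}$ is a homomorphism. Also $\varphi_1(\mathrm{lg}\,u)=\varphi_1(u-1)$. We have
$$(1-\varphi_1)\,\mathrm{lg}\,u=\frac{u^p-1}{p},\qquad\mathrm{lg}(\zeta^{-1})=\pi.\tag{3.2}$$
The first formula is the binomial theorem. It shows that $\mathrm{lg}(\zeta^{-1})\in\mathbb F_p\pi$, and the second follows from $\zeta^{-1}-1\equiv\pi\pmod{\pi^2}$.

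## 4. Truncated parallel transport

Call $x,x'\in X(\overline{\mathbb Q}_p)$ *near* if
$$|x'-x|\le|p|^{1/p}\min(|x|,|x-1|).$$
This is an equivalence relation that preserves each $U_i$. On $U_i$ the minimum equals $|x-i|$.

**Lemma 4.1.** *If $x,x',x''$ are near, then $g(x',x)$ reduces to an element of $\mathsf A^\sharp\cap\mathsf G(\bar{\mathcal O})$. Modulo $p$ we have*
$$g(x'',x')\,g(x',x)=g(x'',x),\qquad\varphi g(x',x)=\exp\varphi\big((x'-x)\theta(x)\big).$$

*Proof.* We have $g(x',x)=\sum_{j<p}c_j(x)(x'-x)^j$, where $c_0=1$ and $(j+1)c_{j+1}=c_j'+c_j\theta$. By induction, the coefficients of $j!\,c_j$ are integral homogeneous polynomials of degree $j$ in $1/x$ and $1/(x-1)$. Moreover $j!\,c_j$ involves only words of length $\le j$, and its part of length $j$ is $\theta^j$.

So the $j$-th term of $g$ has valuation $\ge j/p$. The degree $d$ part of $g$ is $((x'-x)\theta(x))^d/d!$ plus terms of valuation $\ge(d+1)/p$. This proves that $g\in\mathsf A^\sharp$ and gives the formula for $\varphi g$.

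Now put $x'=x+cT$ and $x''=x+cT'$, where $|c|=\min(|x|,|x-1|)$. The untruncated formal solution is group-like and satisfies the composition law. Also $\mathsf L$ is a direct summand of $\mathsf A$ over $\mathbb Z_{(p)}$, by the Dynkin projector. Consequently
$$g(x'',x')g(x',x)-g(x'',x)\qquad\text{and}\qquad\log g(x',x)\bmod\mathsf L$$
are integral power series in $T,T'$ with no terms of degree $<p$. They vanish modulo $p$ when $v(T),v(T')\ge1/p$. ∎

**Lemma 4.2.** *Let $x,x'\in U_i$ be near, and put $u=(x'-i)/(x-i)$. Then*
$$g(x',x)\,\Phi_i(x)=\Phi_i(x')\exp\Big(\frac{u^p-1}{p}\,\beta_i(x)\Big)\,\tau\varphi g(x',x).$$

*Proof.* The substitution $t=i+(x-i)(1+T)$ defines a homomorphism $R_i\to\bar{\mathcal O}[T]/(T^p)$. It sends $\beta_i$ to the constant $\beta_i(x)$, since the coefficients of $\beta_i$ are $p$-th powers. Consider
$$g(t,x)\Phi_i(x)\qquad\text{and}\qquad\Phi_i(t)\exp\big(\mathrm{lg}(1+T)\,\beta_i(x)\big).$$
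Both satisfy $(1+T)\partial_TF=(t-i)\theta(t)F$ modulo $T^{p-1}$, the second by (2.1). They have the same constant term. Since $1,\dots,p-1$ are invertible, they agree modulo $T^p$.

We may set $T=u-1$, because $(u-1)^p=0$ in $\bar{\mathcal O}$. This gives
$$g(x',x)\Phi_i(x)=\Phi_i(x')\exp(\mathrm{lg}(u)\,\beta_i(x)).$$
By Lemma 4.1, $\tau\varphi g(x',x)=\exp(\varphi_1(u-1)\beta_i(x))$. Now apply (3.2). ∎

**Lemma 4.3.** *If $(i,x)$ and $(j,x')$ are roots of the same point, then $x$ and $x'$ are near. Left multiplication by $g(x',x)$ is a bijection $S(\Phi_i(x))\to S(\Phi_j(x'))$. These bijections satisfy the cocycle condition.*

*Proof.* By Lemma 4.1, it suffices to prove nearness and the identity
$$g(x',x)\Phi_i(x)=\Phi_j(x')\,\tau\varphi g(x',x).$$

If $i=j$, then $u=(x'-i)/(x-i)$ satisfies $u^p=1$. So the points are near, and the identity is Lemma 4.2.

If $(i,j)=(0,1)$, then $x$, $x'$, $x-1$ and $x'-1$ are units, and $x^p=\phi_1(x')\equiv x'^p\pmod p$. So the points are near. Apply Lemma 4.2 in $U_0$. The exponent there is
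$$\frac{\phi_0(x')-\phi_1(x')}{p}\,\tilde\theta(x^p)=-£_1(x')\,\tilde\theta(x'^p),$$
so the identity follows from the definition of $\Phi_1$. The case $(1,0)$ follows by taking inverses. ∎

## 5. Proof of Theorem 2

We assemble the sets $S(\Phi_i(x))$ into an algebraic cover of $X$ and compute its monodromy. We use the following observation repeatedly.

> **Gap principle.** Suppose finitely many analytic functions on a rigid space have the property that, at each point, either all have valuation $\ge1$ or one has valuation $\le(p-2)/(p-1)$. Then the locus where all have valuation $\ge1$ is open and closed.

Indeed, on each affinoid the two loci are disjoint finite unions of rational subdomains, and they cover it.

**Step 1: local covers.** Lift $\Phi_0$ to $\mathbb Z_p[1/(t-1)]$, lift $\Phi_1$ to $\mathbb Z_p[1/t]$, and lift $\tau$ to $\mathbb Z_p$, as in Lemma 3.2(3). The lifted equations (3.1) form a tower of equations of degree $p$ with constant leading coefficients. Their fibres are separable by Lemma 3.1. So they define a finite étale cover $\mathcal S_i\to U_i$ over $\mathbb Q_p$. Its geometric fibre at $x$ is identified with $S(\Phi_i(x))$ by reduction modulo $p$.

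Maps between such covers may be defined modulo $p$, in the following sense. Let $\mathcal T,\mathcal T'$ be pullbacks of these covers to a common base. Let $H$ be an $\mathsf A$-valued analytic function on $\mathcal T$ whose value at each point reduces to an element of the corresponding fibre of $\mathcal T'$.

On the fibre product of $\mathcal T$ and $\mathcal T'$, consider the locus $H\equiv Z'\pmod p$, where $Z'$ is the coordinate on $\mathcal T'$. It is open and closed, by Lemma 3.2(2) and the gap principle. It is therefore finite étale of degree one over $\mathcal T$, so it is the graph of a morphism.

This applies to left multiplication by $g(x',x)$. After a finite extension of scalars, it also applies to right multiplication by any element of $S(1)$.

**Step 2: gluing.** Put $U_i^*=U_i\cap X^{\rm an}$. The maps $\phi_i:U_i^*\to U_i^*$ are finite étale and surjective, and the $U_i^*$ form an admissible cover of $X^{\rm an}$. By Lemma 4.3 and Step 1, the elements $g(x',x)$ give a descent datum on the $\mathcal S_i$. We obtain a finite étale cover of $X^{\rm an}$.

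By the Riemann existence theorem, it comes from a finite étale cover $\mathcal S\to X_{\mathbb Q_p}$. Right multiplication by $S(1)$ commutes with the descent datum, so it acts on $\mathcal S_{\overline{\mathbb Q}_p}$ by algebraic endomorphisms.

A root $(i,x)$ of $z$ identifies the fibre $\mathcal S_z$ with $S(\Phi_i(x))$. An element $\sigma\in G_K$ sends $(x,Z)$ to $(\sigma x,\sigma Z)$. Hence it acts on $S(\Phi_i(x))$ by
$$\sigma*Z=g(x,\sigma x)\,\sigma(Z).\tag{5.1}$$

**Step 3: the group-like elements form a subcover $\mathcal P\subset\mathcal S$.** The locus where $Z$ has constant term $1$ is open and closed. Suppose $Z\in S(a)$ lies in it but is not group-like. Let $y$ be the first homogeneous component of $\log Z$ that is not a Lie element, and let $d$ be its degree.

Modulo degrees $>d$ we have $Z=H+y$, with $H\in\mathsf A^\sharp$ group-like. The equation for $Z$ becomes
$$H+y=a\,\tau\varphi H+\varphi y.$$
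Since $a\,\tau\varphi H$ is group-like, $y\equiv\varphi y$ modulo $\mathsf L$. By Lemma 3.1, the class of $y$ is a nonzero element of $\pi^d(\mathsf A/\mathsf L)_d(\mathbb F_p)$.

So the gap principle applies to the coordinates of $\log Z\bmod\mathsf L$, and the group-like locus is open and closed. The descent datum preserves it by Lemma 4.1.

**Step 4: tangential fibres.** The fibre of a cover at $\vec{01}$ is its set of points with values in Puiseux series in $t$, and the Galois group acts on the coefficients [D, §15]. At $\vec{10}$ one uses $1-t$. Take $x=t^{1/p}$ in the first case ($i=0$) and $x=1-(1-t)^{1/p}$ in the second ($i=1$).

On a punctured disc around $x=i$, the cover $\phi_i^*\mathcal S$ equals $\mathcal S_i$, which is étale over the whole disc. A normal finite extension of a cover across a puncture is unique. So the Puiseux points of $\mathcal S$ are the germs of sections $Z(x)$ of $\mathcal S_i$ at $x=i$. Evaluation at $i$ gives Galois-equivariant identifications
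$$\mathcal S_{\vec{01}}=S(1),\qquad\mathcal S_{\vec{10}}=S(\Psi).$$

The positive local loop replaces $x$ by $x'=i+\zeta(x-i)$. It therefore sends the germ $Z(x)$ to $g(x,x')Z(x')$. As $x\to i$, the element $g(x,x')$ tends to
$$\sum_{j<p}\binom{e_i}{j}(\zeta^{-1}-1)^j\equiv\exp\big(\mathrm{lg}(\zeta^{-1})e_i\big)=\exp(\pi e_i)\pmod p.$$
So the local loop acts by left multiplication by $\exp(\pi e_i)$.

**Step 5: the bijection.** For a path $\gamma$ starting at $\vec{01}$, define
$$Z_\gamma=\gamma(1),$$
the transport of $1\in S(1)$ along $\gamma$. It is group-like by Step 3. Transport commutes with endomorphisms of $\mathcal S$, so $\gamma(b)=Z_\gamma b$ for $b\in S(1)$. In particular, $Z_{\gamma l}=Z_\gamma Z_l$ for every loop $l$.

By Step 4, $Z_{l_0}=\exp(\pi e_0)$. The loop $\delta l_1\delta^{-1}$ is the positive local loop at $\vec{10}$, so $WZ_{l_1}=\exp(\pi e_1)W$. Thus the continuous homomorphisms $l\mapsto Z_l$ and $\kappa\circ\iota$ agree on topological generators. Hence
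$$Z_{\gamma l}=Z_\gamma\,\kappa(\iota(l)).\tag{5.2}$$

If $f\in\mathsf A(\mathbb F_p)$ has lowest nonzero component $f_d$, then $\kappa(f)$ has degree $d$ component $\pi^df_d$. This is nonzero because $d\le p-2$. So $\kappa$ is injective. By (5.2), $\gamma\mapsto Z_\gamma$ is well defined and injective on $P_z$, and likewise on $P_{\vec{10}}$.

Two group-like solutions that agree below degree $d$ differ in degree $d$ by an element of $\pi^d\mathsf L_d(\mathbb F_p)$. So there are at most $|\mathsf L(\mathbb F_p)|=|P_z|$ group-like solutions. Both maps are therefore bijective.

Finally, ${}^\sigma\gamma=\sigma\circ\gamma\circ\sigma^{-1}$ on fibres, and $\sigma$ fixes $1\in S(1)$. By (5.2),
$$\sigma*Z_\gamma=Z_{{}^\sigma\gamma}=Z_\gamma\,\kappa(f_\gamma(\sigma)).$$
Together with (5.1), this is (1.5). Together with Step 4, it is the formula for $f_\delta$. ∎

## 6. Kummer classes

**Lemma 6.1.** *Let $M/\mathbb Q_p(\zeta)$ be finite, $b\in\mathcal O_M$ and $1\le d\le n$. Suppose $T-\varphi_dT=b$, and define $\chi:G_M\to\mathbb F_p$ by $\sigma T-T=\chi(\sigma)\pi^d$. Then $\chi$ is the Kummer character of $\exp(\pi^{p-d}b)$.*

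*Proof.* Lift $T$ to an exact root as in Lemma 3.1, and put $u=-T/\pi^{d-1}$. Then
$$pu+u^p=\pi^{p-d}b,\qquad v(u)\ge\frac{p-d}{p(p-1)}\ge\frac2{p(p-1)}.$$
Let $E(u)=\exp(\sum_{j\ge0}u^{p^j}/p^j)$ be the Artin–Hasse series, which has coefficients in $\mathbb Z_p$. We have
$$\log E(u)^p=\pi^{p-d}b+\eta,\qquad\eta=\sum_{j\ge2}\frac{u^{p^j}}{p^{j-1}},\qquad v(\eta)\ge\frac{p+1}{p-1}.$$
Also $v(E(u)^p-1)\ge2/(p-1)$, so $E(u)^p$ is the exponential of its logarithm. Hence $\xi=E(u)\exp(-\eta/p)$ is a $p$-th root of $\exp(\pi^{p-d}b)$, and $\xi\equiv E(u)\pmod{\pi^2}$.

Since $\sigma u\equiv u-\chi(\sigma)\pi\pmod{\pi^2}$, we obtain
$$\sigma\xi/\xi\equiv1-\chi(\sigma)\pi\equiv\zeta^{\chi(\sigma)}$$
modulo elements of valuation $>v(\pi)$. This determines the $p$-th root of unity $\sigma\xi/\xi$. ∎

**Proof of Corollary 3(a).** Write $Z=Z_\gamma$ and let $\sigma\in G_M$. By (1.5), $\sigma$ fixes the coefficients of $Z$ of degree $<d$, and
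$$\sigma Z[w]-Z[w]=\pi^df_\gamma(\sigma)[w].$$
By Lemma 3.2(3), applied in degrees $<d$, the exact lifts of the lower coefficients are also fixed. So they lie in $M$, and the right side of (3.1) has a lift $b_w\in\mathcal O_M$. Apply Lemma 6.1. ∎

**Proof of Corollary 3(b).** Use the root $(0,z^{1/p})$ determined by $\gamma$. We first show that $Z_\gamma[e_0]=W[e_0]=0$.

On the fibre product of $\mathcal P$ with the Kummer cover $\xi^p=t$, consider
$$\nu=Z[e_0]+\mathrm{lg}(\xi/x),$$
where $(i,x)$ is a root of $t$. Since $g(x',x)[e_0]=\mathrm{lg}(x'/x)$, this does not depend on the root. By (3.1) and (3.2),
$$(1-\varphi_1)\nu=\Phi_i(x)[e_0]+\frac{\phi_i(x)-x^p}{p\,x^p}.$$
The right side is zero, because $\Phi_0[e_0]=0$ and $\Phi_1[e_0]=-£_1/t^p$. So $\nu$ takes values in $\mathbb F_p\pi$. By the gap principle its level sets are subcovers, and therefore $\nu$ is constant along étale paths.

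At $\vec{01}$, with $Z=1$ and $\xi=x=t^{1/p}$, we have $\nu=0$. At the end of $\gamma$ we have $\xi=x$. At the end of $\delta$, both $\xi$ and $x$ specialize to $1$. This proves the claim.

Consequently $Z=Z_\gamma$ and $W$ have depth-zero part $1$, as do $\Phi$ and $\Psi$. Work modulo words of depth $\ge2$. Then $\tau$ is the identity and $\kappa(w)=\pi^{|w|}w$. For $\sigma$ fixing $\zeta$ and $z^{1/p}$, formula (1.5) becomes
$$\kappa(f_\gamma(\sigma))=1+\sigma Z-Z.$$
Put $T=Z[e_0^{m-1}e_1]$. Using (3.1) and (1.4), we get
$$\sigma T-T=\pi^m\,\mathrm{li}_m(\sigma),\qquad T-\varphi_mT=\frac{£_m(z^{1/p})}{z-1}.$$
Apply Lemma 6.1. ∎

## 7. Proof of Theorem 4

**Reduction to $S(a)$.** We claim that $\mathcal S_z\cong S(a)$, where $G_K$ acts on $S(a)$ through the coefficients. For $z=\vec{10}$ this is Step 4 of §5.

Otherwise choose $x_0$ with $x_0^p=z$. It is near $x$. By Lemma 4.2, left multiplication by $g(x,x_0)$ maps $S(\Phi(x_0))$ onto $S(a)$. It is equivariant by (5.1) and the identity
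$$g(x,x_0)\,g(x_0,\sigma x_0)=\sigma\big(g(x,x_0)\big).$$

The group $\mathsf G(\mathbb F_p)$ spans $\mathsf A(\mathbb F_p)$. So by (5.2) and Lemma 3.2(1), the elements $Z_\gamma$ span $\mathcal S_z$. Hence the Galois actions on $P_z$ and on $S(a)$ have the same kernel.

**The image lies in $\exp\mathfrak h$.** The Lie algebra $\mathfrak h$ lives in degrees $1,\dots,n$. By the Campbell–Hausdorff formula and Lemma 3.1, we can solve
$$Y=U\,\varphi(Y),\qquad Y\in\exp\mathfrak h^\sharp,$$
degree by degree. The $\mathbb F_p$-linear map $w\mapsto Y(\pi^{|w|}w)$ is an injection $\mathsf A(\mathbb F_p)\to S(a)$. It is bijective by counting.

Let $K'=K^{\rm ur}(\pi)$ and $\sigma\in G_{K'}$. The element $Y^{-1}\sigma Y\in\exp\mathfrak h^\sharp$ is fixed by $\varphi$. By Lemma 3.1,
$$Y^{-1}\sigma Y=\exp\sum_d\pi^dh_d(\sigma),\qquad h_d(\sigma)\in\mathfrak h_d.$$
So in the basis above, $\sigma$ acts by $\varrho(\sigma)=\exp\sum_dh_d(\sigma)\in\exp\mathfrak h$. This is a $p$-group, and $K'/K^{\rm ur}$ is tame. Hence $\varrho(G_{K'})$ is the image of wild inertia.

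**The image is all of $\exp\mathfrak h$.** This group is nilpotent, with abelianization $\mathfrak h/[\mathfrak h,\mathfrak h]$. So it suffices to show that $\mu\circ\log\varrho\ne0$ for each nonzero linear form $\mu$ on $\mathfrak h$ that kills $[\mathfrak h,\mathfrak h]$.

Write $\mu=\sum\mu_d$ in homogeneous components, and put $T_d=\mu_d(\log Y)$ and $b_d=\mu_d(\log U)\in k$. Then
$$T_d-\varphi_dT_d=b_d,\qquad\sigma T_d-T_d=\pi^d\mu_d(h_d(\sigma)).$$
If $\mu_d\ne0$, then $\ker\mu_d$ is a proper graded subalgebra of $\mathfrak h$, so $b_d\ne0$ by minimality.

By Lemma 6.1, $\mu\circ\log\varrho$ is the Kummer character of
$$u=\exp\sum_d\pi^{p-d}\hat b_d,$$
where $\hat b_d\in\mathcal O_K$ lifts $b_d$. The $\pi$-adic order of $u-1$ lies between $2$ and $p-1$. But $\pi$ is a uniformizer of $K'$, so a principal unit that is a $p$-th power in $K'$ is congruent to $1$ modulo $\pi^p$. Thus $u$ is not a $p$-th power in $K'$, and the character is nonzero. ∎
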